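\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Refl}{Refl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Vnf}{\Vect^{\mathrm{nf}}}

\begin{document}

\title{Parabolic bundles along an arbitrary divisor\\ and root stacks of a resolution}
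\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Results}

Let $X$ be a normal variety over an algebraically closed field $k$ of characteristic zero, and $D$ a reduced Weil divisor. By a parabolic sheaf on $(X,D)$ we mean a reflexive sheaf with a rationally weighted flag at the generic point of each component of $D$.

The main theorem of Borne's article \cite{Bo07} is a tensor equivalence between parabolic bundles along a Cartier divisor and vector bundles on its root stack. As he explains there, the notion of parabolic bundle involved is adequate only for a smooth divisor. The correspondence has since been extended to simple normal crossings \cite{IS,Bo09} and to logarithmic schemes \cite{BV,TV}. All the stacks in these works have diagonalizable stabilizers, so their vector bundles are sums of line bundles \'etale locally on $X$. This excludes very simple objects, such as a rank two bundle with three distinct flags along three concurrent lines in the plane. It also excludes covers with non-abelian local monodromy.

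We prove a correspondence \emph{with no hypothesis on the singularities of $X$ or of $D$}, in any dimension. Call a parabolic sheaf $\cE$ a \emph{parabolic bundle} if, locally on $X$, there is one function $c\neq0$ such that for every $n$ multiplication by $c$ on $\cE^{\otimes n}$ factors through a trivial bundle. For simple normal crossings this turns out to be the usual notion. Let $Y\to X$ be any log resolution of $(X,D)$.

Our first result (Theorem \ref{main}) is a tensor equivalence between parabolic bundles on $(X,D)$ and those vector bundles on the root stacks of $Y$ which are numerically flat on the fibres over $X$. When $Y=X$ the last condition is empty, and we recover the correspondences of \cite{Bo07,Bo09}.

Our second result (Theorem \ref{surf}) is that on a surface \emph{every} parabolic sheaf is a parabolic bundle. Thus every reflexive sheaf on a normal surface has a canonical pullback to a root stack of the resolution, and this pullback commutes with tensor products. In rank one it is Mumford's pullback of Weil divisors.

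In higher dimension a parabolic sheaf on a smooth variety is a parabolic bundle as soon as its tensor powers, and those of its dual, have locally free underlying sheaves (Corollary \ref{CM}). In \S\ref{chern} we obtain rational Chern numbers and an asymptotic Riemann--Roch formula on all normal projective surfaces. In \S\ref{finite} we check that the finite parabolic bundles recover the fundamental group of $X_{\mathrm{reg}}-D$.

\subsection{Origins}

Parabolic sheaves in higher dimension come from Maruyama and Yokogawa \cite{MY}, and their relation to orbifolds from Biswas \cite{Bi}. We use Borne's theorem for smooth divisors to pass between flags and root stacks in codimension one.

For rank one and $D=0$, Theorem \ref{surf} is due to Mumford \cite{Mu}. In that case Theorem \ref{main} is essentially the characterization of numerically $\mathbb Q$-Cartier divisors by Boucksom, de Fernex, Favre and Urbinati \cite{BFFU}. Our condition on arcs is modelled on their condition on valuations.

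In higher rank, the closest result we know is that of Chen and Sun \cite{CS} for the blow-up of a smooth point. They use Langton's elementary modifications \cite{Lt} to find an optimal extension across the exceptional divisor. A similar device is used on cones in \cite{Ch}. For several exceptional curves we instead maximize $\ch_2$ over all parabolic extensions, and the point is that the maximum is attained, at rational weights.

The upper bound on $\ch_2$ that we need underlies the local Chern classes of Wahl \cite{Wa} and Langer \cite{La}. Extensions of parabolic bundles across the blow-up of a multiple point appear in the work of Panov \cite{Pa}, and the optimization of their Chern invariants was studied by Taher \cite{Ta}. The general idea of finding semistable reductions as critical points of a functional on non-archimedean norms has been advocated by Haiden, Katzarkov, Kontsevich and Pandit. Some standard results that we use are stated in Appendix \ref{app}.

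\subsection{Limits of this article, and possible applications}

Borne's theorem allows noetherian schemes, whereas we treat normal varieties in characteristic zero. The restriction on the characteristic is necessary for Theorem \ref{surf} (Remark \ref{charp}). We consider only rational weights. In dimension at least three our definition involves all tensor powers, and we give no finite test for it.

Theorem \ref{RR} is a formula of the kind conjectured by Wahl \cite{Wa}. We do not compare our Chern classes with those of \cite{Wa,La} here.

\section{Parabolic bundles: a definition for an arbitrary divisor}

We fix $(X,D)$ as above and write $K$ for the function field of $X$. An open subset is \emph{big} if its complement has codimension at least two.

\subsection{Parabolic sheaves}

Let $V$ be a finite-dimensional vector space over a field with a discrete valuation $w$. A \emph{valuation} on $V$ over $w$ is a function of the form
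$$v\Big(\sum\lambda_le_l\Big)=\min_l\,(w(\lambda_l)+a_l),$$
where $(e_l)$ is a basis, called \emph{orthogonal}, and the $a_l$ are real. It is \emph{rational} if the $a_l$ are. It induces valuations, also written $v$, on the dual, on tensor constructions and on extensions of scalars. A lattice $\Lambda\subset V$ defines a valuation $v_\Lambda$, with $a_l=0$ on a basis of $\Lambda$.

\begin{defi}
A \emph{parabolic sheaf} $\cE$ on $(X,D)$ is a coherent reflexive sheaf $\cE_0$, with generic fibre $V$, together with a rational valuation $v_P$ on $V$ over $\ord_P$ for each component $P$ of $D$, such that $\{v_P\geq0\}$ is the stalk of $\cE_0$ at the generic point of $P$.
\end{defi}

For any other prime divisor $P$, let $v_P$ be the valuation defined by the stalk of $\cE_0$. The \emph{sections} of $\cE$ are those of $\cE_0$, that is, the vectors on which all the $v_P$ are non-negative. Morphisms are the $K$-linear maps that decrease no $v_P$. Duals, tensor products and symmetric powers are formed on the valuations. We obtain a tensor category $\Refl(X,D)$.

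There is a big open subset $U_\cE$ on which $X$ and $D$ are smooth, $\cE_0$ is locally free, and the valuations define flags of subbundles along $D$. On $U_\cE$ we have a parabolic bundle in the sense of \cite{MY}. By \cite{Bo07}, this is the same as a vector bundle on a root stack of $(U_\cE,D)$, compatibly with tensor operations.

\subsection{Parabolic bundles}

\begin{defi}\label{defpar}
A parabolic sheaf $\cE$ is a \emph{parabolic bundle} if $X$ is covered by affine open sets $\Spec R$, each with an element $0\neq c\in R$ such that for every $n\geq1$ the endomorphism $c\cdot\mathrm{id}$ of $\cE^{\otimes n}$ factors over $\Spec R$ through a finite sum of copies of $\cO$. We write $\Par(X,D)$ for the full subcategory of parabolic bundles.
\end{defi}

Equivalently, $c\cdot\mathrm{id}=\sum s_j\otimes s'_j$ for sections $s_j$ of $\cE^{\otimes n}$ and $s'_j$ of $(\cE^\vee)^{\otimes n}$. For a single $n$ such a $c$ always exists, by clearing denominators. The content of the definition is that $c$ does not depend on $n$.

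\begin{rem}
\begin{enumerate}
\item The parabolic bundles of \cite{Bo07,Bo09} are locally sums of sheaves $\cO(\sum a_iD_i)$ with the $D_i$ Cartier. They satisfy the definition, with $c$ an equation of $\sum D_i$.
\item It is not enough that the sheaves in the parabolic filtration be locally free. Let $D\subset\mathbb A^3$ be the quadric cone. The double cover branched along $D$ is the cone over $\mathbb P^1\times\mathbb P^1$, and the involution exchanges the two rulings. Let $L$ be a plane of one ruling. The equivariant Cohen--Macaulay module $\cO(L)\oplus\cO(-L)$ defines a parabolic sheaf whose filtration consists of free modules. It is not a parabolic bundle, since $\cO(nL)\cdot\cO(-nL)$ is the $n$-th power of the ideal of the vertex.
\end{enumerate}
\end{rem}

\subsection{Parabolic bundles and arcs}

Let $X^\circ\subset U_\cE-D$ be a dense open set. An \emph{arc meeting $X^\circ$} is a morphism $\gamma$ from a pointed smooth connected curve $(\Gamma,o)$ to $X$ whose image meets $X^\circ$. Let $t$ be a uniformizer at $o$, and $V_\gamma$ the generic fibre of $\gamma^*\cE_0$.

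The sections of $\cE^{\otimes n}$ near $\gamma(o)$ generate an $\cO_{\Gamma,o}$-lattice $\Lambda_n\subset V_\gamma^{\otimes n}$. Those of $(\cE^\vee)^{\otimes n}$ generate a lattice in the dual space, and we call its dual lattice $\Lambda_n^+$. Sections pair to regular functions, so $\Lambda_n\subset\Lambda_n^+$.

\begin{defi}
The \emph{gap} $g_n(\gamma)$ is the least integer $g\geq0$ such that $t^g\Lambda_n^+\subset\Lambda_n$. We say that $\cE$ has \emph{sublinear gaps} if, for some $X^\circ$, every arc meeting $X^\circ$ satisfies $g_n(\gamma)=o(n)$.
\end{defi}

The sheaves $\cE$ and $\cE^\vee$ have the same gaps. With $c$ as in Definition \ref{defpar},
\begin{equation}\label{gapc}
g_n(\gamma)\leq\ord_o(\gamma^*c).
\end{equation}
Hence parabolic bundles have sublinear gaps.

A valuation on $V_\gamma$, or on its extension of scalars to a finite extension of the valued field, is \emph{admissible} if it is non-negative on all sections of all $\cE^{\otimes n}$ and $(\cE^\vee)^{\otimes n}$ near $\gamma(o)$.

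\begin{lem}\label{unique}
If $g_n(\gamma)=o(n)$, there is at most one admissible valuation.
\end{lem}

\begin{proof}
An admissible $v$ satisfies, for every vector $e\neq0$,
$$v_{\Lambda_n}(e^{\otimes n})\leq n\,v(e)\leq v_{\Lambda_n^+}(e^{\otimes n})\leq v_{\Lambda_n}(e^{\otimes n})+g_n(\gamma).$$
So two of them differ by at most $g_n(\gamma)/n$, for every $n$.
\end{proof}

\begin{lem}\label{slice}
Suppose $X$ is affine of dimension $d\geq2$, and let $\gamma$ be a non-constant arc meeting $X^\circ$. Then $\gamma$ factors through a finite morphism $S\to X$ from a normal surface which, outside a finite subset of $S$, is an immersion into $U_\cE$ transverse to $D$. If $X$ is Cohen--Macaulay, we can take for $S$ a connected component of a complete intersection in $X$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the closure of the image of $\gamma$. Cut $X$ by $d-2$ general linear combinations of generators of the ideal of $\Gamma'$. The intersection is a smooth surface at the general point of $\Gamma'$, and $\Gamma'-X^\circ$ is finite. Away from $\Gamma'$ Bertini's theorem applies: the intersection meets $X-U_\cE$ in a finite set, and in $U_\cE$ it is smooth and transverse to $D$. Take the normalization of the component containing $\Gamma'$. If $X$ is Cohen--Macaulay, the intersection is already normal by Serre's criterion.
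\end{proof}

In this situation $\cE$ restricts to a parabolic sheaf $\cE_S$ on $S$. Restriction commutes with tensor operations and takes sections to sections.

\section{Root stacks of a resolution}

We fix a projective birational morphism $f:Y\to X$ with $Y$ smooth. Let $B=\sum B_i$ be the sum of the strict transform of $D$ and of all the exceptional prime divisors. We assume that $B$ has simple normal crossings.

\subsection{Definition}

Let $\fY_m$ be the fibre product over $Y$ of the stacks of $m$-th roots of the $B_i$. It is a smooth Deligne--Mumford stack, with a morphism $\pi:\fY_m\to X$. Applying \cite{Bo07} on a big open set, we identify its reflexive sheaves with the parabolic sheaves on $(Y,B)$ whose valuations take values in $\frac1m\mathbb Z$. We put $\Vect(\fY)=\varinjlim_m\Vect(\fY_m)$.

When $X$ is quasi-projective, Kawamata's covering lemma \cite[4.1.12]{Laz} gives a finite flat surjection $q:Z\to\fY_m$ from a smooth quasi-projective variety. We call it a \emph{Kawamata cover}.

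\subsection{Numerically flat bundles on these stacks}

\begin{defi}
A vector bundle $\cN$ on $\fY_m$ is \emph{numerically flat over $X$} if $h^*\cN$ is semistable of degree zero for every morphism $h:C\to\fY_m$ from a smooth projective curve such that $\pi h$ is constant.
\end{defi}

Equivalently, $\cN$ and $\cN^\vee$ are nef on all these curves. The condition can be tested after pullback to $\fY_{mm'}$ or to a Kawamata cover. These bundles form a full subcategory $\Vnf(\fY/X)$ of $\Vect(\fY)$, stable under duals and tensor products.

Forgetting the valuations at the exceptional divisors defines a functor
$$F:\Vect(\fY)\longrightarrow\Refl(X,D).$$
It is a tensor functor, since tensor operations are computed one divisor at a time.

\begin{thm}\label{main}
Let $X$ be a normal variety over an algebraically closed field of characteristic zero, $D$ any reduced divisor, and $f:Y\to X$ any resolution as above. Then $F$ induces an equivalence of tensor categories
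$$\Vnf(\fY/X)\ \xrightarrow{\ \sim\ }\ \Par(X,D),$$
and $F(\cN)_0=\pi_*\cN$ for $\cN$ in $\Vnf(\fY/X)$. Moreover, a parabolic sheaf is a parabolic bundle if and only if it has sublinear gaps.
\end{thm}

\begin{thm}\label{surf}
If $\dim X=2$, every parabolic sheaf on $(X,D)$ is of the form $F(\cN)$ with $\cN$ numerically flat over $X$. Hence
$$\Vnf(\fY/X)\simeq\Par(X,D)=\Refl(X,D).$$
\end{thm}

\begin{cor}\label{CM}
Suppose $X$ is Cohen--Macaulay. Let $\cE$ be a parabolic sheaf such that $(\cE^{\otimes n})_0$ and $((\cE^\vee)^{\otimes n})_0$ are Cohen--Macaulay for all $n\geq1$. Then $\cE$ is a parabolic bundle.
\end{cor}

\begin{rem}
New denominators appear along the exceptional divisors. Let $D\subset\mathbb A^2$ consist of three lines through the origin. Give $\cO^{\oplus2}$ three distinct constant flags along them, with weights $0$ and $\frac12$. On the blow-up of the origin, the corresponding numerically flat bundle is $\cO^{\oplus2}$ with the same flags and the single weight $\frac34$ along the exceptional curve.
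\end{rem}

\subsection{Proof}

We first show that $F$ embeds $\Vnf(\fY/X)$ in $\Par(X,D)$. We then prove Theorem \ref{surf}, and use it to construct a quasi-inverse in any dimension. Throughout, $\rho$ denotes the rank.

\subsubsection{$F$ is well defined}

\begin{prop}\label{bounded}
Suppose $X=\Spec R$. Let $\cN$ be numerically flat over $X$, and let $x\in X-D$ be a point over which $f$ is an isomorphism. Then $F(\cN)$ satisfies Definition \ref{defpar} for some $c\in R$ with $c(x)\neq0$.
\end{prop}

\begin{proof}
Let $q:Z\to\fY_m$ be a Kawamata cover, $L$ an ample line bundle on $Z$, and $M=q^*\cN^{\oplus\rho}$. Consider
$$p:\mathbb P(M)\times\mathbb P(M^\vee)\to Z\times Z.$$
Over the affine scheme $X\times X$, the bundle $\cO(1,1)$ is nef, and $\cO(1,1)\otimes p^*(L\boxtimes L)$ is ample. Apply Fujita vanishing (\ref{fujita}) to the pullback of the ideal of the diagonal of $Z$. We get an integer $a$ such that, for all $n\geq a$, the multiplication map
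$$H^0(\Sym^nM\otimes L^a)\otimes H^0(\Sym^nM^\vee\otimes L^a)\to H^0(\mathcal End(\Sym^nM)\otimes L^{2a})$$
is surjective.

Since $X$ is affine and $Z\to X$ is finite near $x$, there are sections $\sigma$ of $L^a$ and $\tau$ of $L^{-a}$ vanishing at no point over $x$. Write $\sigma^2\cdot\mathrm{id}$ as a sum of products and multiply each factor by $\tau$. This factors $(\sigma\tau)^2\cdot\mathrm{id}_{\Sym^nM}$ through a trivial bundle. In the finite $R$-algebra $H^0(Z,\cO_Z)$, the element $(\sigma\tau)^2$ divides some $c_1\in R$ with $c_1(x)\neq0$.

By Cauchy's formula, every irreducible summand of the $\GL_\rho$-module $(k^\rho)^{\otimes n}$ occurs in $\Sym^n((k^\rho)^{\oplus\rho})$. So $c_1\cdot\mathrm{id}$ on $q^*\cN^{\otimes n}$ factors through a trivial bundle for $n\geq a$. As $\cN^{\otimes n}$ is a direct summand of $q_*q^*\cN^{\otimes n}$, the endomorphism $c_1\cdot\mathrm{id}$ of $\cN^{\otimes n}$ factors through a sum of copies of $q_*\cO_Z$.

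The finitely many parabolic sheaves $F(q_*\cO_Z)$ and $F(\cN)^{\otimes n}$, $n<a$, are trivial near $x$. Choose $c_2$ with $c_2(x)\neq0$ such that on each of them $c_2\cdot\mathrm{id}$ factors through a trivial bundle. Then $c=c_1c_2$ works.
\end{proof}

\subsubsection{$F$ is fully faithful}

\begin{lem}\label{extend}
If $\cN$ is numerically flat over $X$, then $F(\cN)_0=\pi_*\cN$.
\end{lem}

\begin{proof}
We may assume $X$ affine. A section of $F(\cN)$ gives a rational section $s$ of $q^*\cN$ on a Kawamata cover $Z$. Its divisor of poles $\Theta$ is exceptional over the normalization of $X$ in $k(Z)$.

Suppose $\Theta\neq0$. By (\ref{neg}), some component of $\Theta$ is covered by contracted curves $C$ with $\Theta\cdot C<0$. The map $s:\cO(-\Theta)\to q^*\cN$ is non-zero on that component, hence on one of these curves. On its normalization, a line bundle of positive degree then maps non-trivially to a semistable bundle of degree zero. This is impossible.
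\end{proof}

Applying the lemma to $\cN^\vee\otimes\cN'$ shows that $F$ is fully faithful on $\Vnf(\fY/X)$. In particular numerically flat extensions of a given $\cE$ are unique and glue. To prove that they exist, we may therefore assume that $X=\Spec R$.

\subsubsection{The case of surfaces}

We prove Theorem \ref{surf}. Let $\cE$ be a parabolic sheaf with generic fibre $V$ and values in $\frac1r\mathbb Z$. Embed $Y$ in a smooth projective surface $\bar Y$ in which the closure of $B$, still written $B$, has simple normal crossings. Fix a lattice in $V$ at each curve of $\bar Y-Y$.

By an \emph{extension} we mean a choice of rational valuations on $V$ at the exceptional curves of $f$. It defines a reflexive sheaf $\cN$ on a root stack $\bar\fY_m$ of $(\bar Y,B)$. This stack is smooth of dimension two, so $\cN$ is a vector bundle. The rational number $\ch_2(\cN)$ does not depend on $m$.

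\begin{lem}\label{above}
The numbers $\ch_2(\cN)$ are bounded above as $\cN$ runs over all extensions.
\end{lem}

\begin{proof}
Fix a complete flag in $V$ and a generator of each graded piece. The flag induces a filtration of $\cN$ by saturated subsheaves. The graded pieces have the form $\cO(A_l+Z_l)\otimes\mathcal I_l$. Here $A_l$ is a $\mathbb Q$-divisor independent of the extension, $Z_l$ is an exceptional $\mathbb Q$-divisor, and $\mathcal I_l$ is an ideal of finite colength. Hence
$$\ch_2(\cN)\leq\tfrac12\sum_l(A_l+Z_l)^2.$$
The intersection form on the exceptional curves is negative definite \cite{Mu}, so the right side is bounded above.
\end{proof}

Let $\fC\subset\bar\fY_m$ be the reduced preimage of a component $C$ of $B$. Normalize degrees on $\fC$ so that a line bundle $L$ from $\bar Y$ has degree $L\cdot C$. Let $\cN'$ be the kernel of a surjection from a vector bundle $\cN$ onto a vector bundle $\cQ$ on $\fC$. As $\fC$ has class $C/m$, Riemann--Roch for its inclusion gives
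\begin{equation}\label{step}
\ch_2(\cN)-\ch_2(\cN')=\frac{\deg\cQ}{m}-\frac{\rk(\cQ)\,C^2}{2m^2}.
\end{equation}

\begin{lem}\label{max}
Some extension maximizes $\ch_2$.
\end{lem}

\begin{proof}
Start with any extension, with underlying vector bundle $\cN_0$ on $\bar Y$. Refine its flag on each $B_i$ to a complete flag of subbundles
$$\cN_0|_{B_i}=\Phi_{i,1}\supset\dots\supset\Phi_{i,\rho+1}=0,\qquad d_{i,l}=\deg(\Phi_{i,l}/\Phi_{i,l+1}).$$
Consider rational weights $0\leq a_{i,1}\leq\dots\leq a_{i,\rho}\leq1$. They define a valuation at $B_i$, for which any local basis adapted to the flag is orthogonal with values $a_{i,l}$. We get a vector bundle $\cN(a)$ on a root stack.

Near a point $y\in B_i\cap B_j$ there is a basis of $\cN_0$ adapted to both flags, up to a permutation $\sigma_y$. Indeed, one can choose such a basis in the fibre at $y$, extend it along each branch inside the flag, and lift. We claim that
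\begin{equation}\label{quad}
\ch_2(\cN(a))=\ch_2(\cN_0)+\sum_{i,l}\Big(d_{i,l}a_{i,l}+\tfrac12B_i^2a_{i,l}^2\Big)+\sum_{y}\sum_la_{i,l}\,a_{j,\sigma_y(l)},
\end{equation}
where each node $y$ is counted once. This is the usual formula (see \cite{Mo}), but we need it with the weight $1$ allowed.

To prove it, start from $a=0$ and raise one weight at a time by $\frac1m$, preserving the inequalities. Each step is a modification as in \eqref{step}. In the adapted bases one sees that $\cQ$ is a line bundle of degree
$$d_{i,l}+a_{i,l}B_i^2+\sum_{y\in B_i}a_{j,\sigma_y(l)},$$
where $a_{i,l}$ is the raised weight. So both sides of \eqref{quad} change by the same amount.

Now keep the weights of $\cE$ on the non-exceptional components, and let the others vary over the real numbers. They range over a product of simplices $\Pi$ with integral vertices, and \eqref{quad} defines a polynomial $\varphi$ of degree at most two on $\Pi$. Its coefficients lie in $\frac1{2r^2}\mathbb Z$. Its quadratic part depends only on the permutations $\sigma_y$, so it belongs to a finite set independent of the initial extension.

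The maximum of $\varphi$ on $\Pi$ is attained in the relative interior of a face. In fixed integral affine coordinates $z$ on that face, write
$$\varphi=b_0+\langle b,z\rangle+\tfrac12\langle Hz,z\rangle.$$
The symmetric integral matrix $H$ belongs to a finite set, and $b_0$ and $b$ have bounded denominators. The maximum point lies on the rational affine subspace $Hz=-b$. On this subspace $\varphi$ has the constant value $b_0-\frac12\langle b,H^+b\rangle$, where $H^+$ is the pseudo-inverse of $H$, a rational matrix.

Two things follow. The maximum is also attained at a rational point of the face, so it is the $\ch_2$ of an extension. And it lies in $\frac1M\mathbb Z$, for an integer $M$ independent of the initial extension. Thus every extension has $\ch_2$ at most that of an extension whose $\ch_2$ lies in $\frac1M\mathbb Z$. We conclude by Lemma \ref{above}.
\end{proof}

\begin{lem}
An extension $\cN$ that maximizes $\ch_2$ is numerically flat over $X$.
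\end{lem}

\begin{proof}
Let $C$ be an exceptional curve. Suppose that $\cN|_\fC$ has a quotient bundle $\cQ$ of negative degree. Replace $m$ by a large multiple and pull back $\cN$ and $\cQ$. The rank and degree of $\cQ$ do not change, so the right side of \eqref{step} becomes negative. Then $\cN'$ is an extension with larger $\ch_2$, a contradiction.

Since duality preserves $\ch_2$, the bundle $\cN^\vee$ is a maximizer for the dual problem, and the same conclusion holds for it. So $\cN|_\fC$ is semistable of degree zero.

In characteristic zero, semistability on $\fC$ is preserved by pullback along a finite morphism $C'\to\fC$ from a smooth curve. Indeed, this morphism is generically \'etale, and the Harder--Narasimhan filtration descends by its uniqueness. Finally, a morphism $C'\to\fY_m$ with constant image in $Y$ factors through the classifying stack of a finite group. The pullback of $\cN$ is then trivial on a finite \'etale cover, hence semistable of degree zero.
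\end{proof}

Together with Proposition \ref{bounded} and Lemma \ref{extend}, this proves Theorem \ref{surf}. \qed

\begin{rem}\label{charp}
Theorem \ref{surf} fails in characteristic $p$. Let $X$ be a cone over a smooth curve carrying a semistable bundle of degree zero with unstable Frobenius pullback. Let $\cN_1$ be the pullback of this bundle to the blow-up of the vertex. Suppose a numerically flat $\cN$ agrees with $\cN_1$ off the exceptional curve. A pole of the resulting rational isomorphism, or of its inverse, would give a non-zero map on $\fC$ from a semistable bundle of slope zero to one of negative slope. So $\cN=\cN_1$, which is not numerically flat.
\end{rem}

\subsubsection{Definition of a quasi-inverse $G$}

Now $X=\Spec R$ has any dimension, and $\cE$ is a parabolic sheaf with sublinear gaps. We shrink $X^\circ$ so that $f$ is an isomorphism over it. Let $\mathcal S$ be the set of all global sections of the $\cE^{\otimes n}$ and $(\cE^\vee)^{\otimes n}$, $n\geq1$.

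\begin{prop}\label{adm}
For each exceptional prime divisor $P\subset Y$ there is a rational valuation $v_P$ on $V$ over $\ord_P$ which is non-negative on $\mathcal S$.
\end{prop}

\begin{proof}
\emph{Existence with real values.} Let $\hat K$ be the completion of $K$ at $P$, and $\mathcal B$ the building of valuations on $V\otimes\hat K$ (\ref{building}). By density, each of these valuations has an orthogonal basis in $V$.

For a non-zero tensor $s$, the function $v\mapsto v(s)$ is Lipschitz, and on each apartment it is a minimum of affine functions. So the set $\mathcal B_n$ of valuations that are non-negative on the elements of $\mathcal S$ of degree at most $n$ is closed and convex. It is bounded, because the sections of $\cE$ span $V$ and those of $\cE^\vee$ span $V^\vee$. By (\ref{building}), it is enough to show that each $\mathcal B_n$ is non-empty.

Choose finitely many elements of $\mathcal S$ generating the $R$-modules of sections in degrees at most $n$. In a basis of $V$, they form a $K$-point $s$ of a representation of $\GL_\rho$. For an invariant polynomial $h$, the value $h(s)$ can be computed in any local frame on the root stack of $U_\cE$. So it is regular on $U_\cE$, and lies in $R$.

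By (\ref{git}), over some finite Galois extension $K'$ of $\hat K$ there is a basis of $V\otimes K'$ in which $s$ is integral. Thus the analogue of $\mathcal B_n$ over $K'$ is non-empty. It is closed, convex, bounded and Galois-stable, so it contains a fixed point. The residue characteristic is zero, so this point comes from $\mathcal B$, and lies in $\mathcal B_n$.

\emph{Rationality.} Let $v_P\in\bigcap\mathcal B_n$, with orthogonal basis $(e_l)$ and values $a_l$. Take a general point $y\in P$. It lies on no other component of $B$, and $(e_l)$ is a basis of $\cE_0$ at every other prime divisor through $y$. Take a smooth curve through $y$, transverse to $P$ and meeting $f^{-1}(X^\circ)$. Let $\gamma$ be the resulting arc in $X$.

Near $y$, the coordinates of an element of $\mathcal S$ in the basis $(e_l)$ have poles only along $P$. Their orders on $\gamma$ are therefore at least their orders along $P$. So the valuation on $V_\gamma$ with orthogonal basis $(e_l)$ and values $a_l$ is admissible.

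On the other hand, factor $\gamma$ through a surface $S$ as in Lemma \ref{slice}. By Theorem \ref{surf}, $\cE_S$ extends to a numerically flat bundle $\cN_S$ on the $m$-th root stack of a resolution of $S$, for some $m$. After we adjoin an $m$-th root of $t$, the arc lifts to this stack. The pullback of $\cN_S$ is a lattice, and its valuation is admissible by Lemma \ref{extend}. Its values lie in $\frac1m\mathbb Z$. By Lemma \ref{unique} the two valuations agree, so $a_l\in\frac1m\mathbb Z$.
\end{proof}

The valuations of $\cE$ together with these $v_P$ define a reflexive sheaf $G(\cE)$ on some $\fY_m$. The elements of $\mathcal S$ are sections of the reflexive tensor powers of $G(\cE)$ and of its dual.

\subsubsection{$G(\cE)$ is locally free}

Let $W\to\fY_m$ be a connected \'etale chart, and consider an arc in $W$ meeting the preimage of $X^\circ$. Having more sections can only decrease gaps. So the gaps of $G(\cE)|_W$ along this arc are at most those of $\cE$ along its image. It is therefore enough to prove the following.

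\begin{prop}\label{smooth}
A reflexive sheaf $\cG$ with sublinear gaps on a smooth variety $W$, with empty divisor, is locally free.
\end{prop}

\begin{proof}
We use induction on $d=\dim W$, the case $d\leq2$ being clear. Suppose that the locus $\Sigma$ where $\cG$ is not locally free is non-empty. It has codimension at least three.

Let $H$ be a smooth hypersurface meeting the open set $W^\circ$ of the hypothesis. Sections of the reflexive tensor powers of $\cG$ and $\cG^\vee$ restrict to sections of the corresponding powers of $\cG_H:=(\cG|_H)^{\vee\vee}$ and its dual. So $\cG_H$ has sublinear gaps, and is locally free by induction. By Nakayama's lemma, $\cG$ is then locally free at each point of $H$ where $\cG|_H=\cG_H$.

This equality holds everywhere for a general hyperplane section of an affine open set. Hence $\Sigma$ is finite. Fix $x\in\Sigma$, and take $H$ general through $x$. We show that $\cG|_H=\cG_H$ at $x$, which is a contradiction.

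\emph{Case $d\geq4$.} We have $H^2_x(\cG|_H)=H^2_x(\cG_H)=0$. So an equation of $H$ acts surjectively on $H^2_x(\cG)$. This module has finite length, since $\cG$ is locally free on a punctured neighbourhood of $x$. It is therefore zero. As $H^1_x(\cG)=0$, we get $H^1_x(\cG|_H)=0$, that is, $\cG|_H=\cG_H$ at $x$.

\emph{Case $d=3$.} Compactify an affine neighbourhood of $x$ to a smooth projective threefold, and extend $\cG$ reflexively. Take for $H$ a general sufficiently ample surface through $x$. It contains no other point where $\cG$ fails to be locally free. Put
$$\cG_n=(\Sym^n\cG)^{\vee\vee},\qquad T_n=\Sym^n\cG_H\big/(\cG_n|_H).$$
The sheaf $T_n$ is supported at $x$, and
$$\length T_n=\ch_2(\Sym^n\cG_H)-\ch_2(\cG_n)\cdot H.$$
For a vector bundle of rank $\rho$, the splitting principle gives
\begin{equation}\label{sym}
\ch_2(\Sym^n)=\binom{n+\rho}{\rho+1}\ch_2+\frac12\binom{n+\rho-1}{\rho+1}c_1^2.
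\end{equation}
This also holds for $\cG_n$, because cycle classes of codimension at most two are determined off a finite set. Since $c_1(\cG_H)=c_1(\cG)|_H$, we obtain
\begin{equation}\label{growth}
\length T_n=\binom{n+\rho}{\rho+1}\length T_1.
\end{equation}

Let $\gamma$ be a smooth curve in $H$ through $x$ meeting $W^\circ$, with local equation $u$. Choose $b$ such that $u^bT_1=0$. Then $u^{bn}T_n=0$. The module $T_n/uT_n$ is a direct summand of
$$\gamma^*\cG_H^{\otimes n}/\Lambda_n\subset\Lambda_n^+/\Lambda_n.$$
So it is killed by $t^{g_n(\gamma)}$. It has at most $\binom{n+\rho-1}{\rho-1}$ generators. Filtering $T_n$ by powers of $u$, we find
$$\length T_n\leq bn\cdot g_n(\gamma)\binom{n+\rho-1}{\rho-1}=o(n^{\rho+1}).$$
Comparison with \eqref{growth} gives $T_1=0$.
\end{proof}

\subsubsection{Proof of the equivalence}

\begin{lem}\label{nf}
The vector bundle $G(\cE)$ is numerically flat over $X$.
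\end{lem}

\begin{proof}
Let $\cN$ be its pullback to a Kawamata cover $Z$. By the symmetry between $\cE$ and $\cE^\vee$, it suffices to show that $\cN$ is nef over $X$. If it is not, the smooth variety $\mathbb P=\mathbb P(\cN)$ of rank one quotients contains a complete integral curve $C$ with $\cO(1)\cdot C<0$.

We recall why there is $\delta>0$ such that every section of $\cO(n)$ has multiplicity at least $\delta n$ at each point of $C$; this observation goes back to Goodman \cite{Go}. Suppose a non-zero section has multiplicity $j$ at the general point of $C$. It has multiplicity at least $j$ at every point of $C$, and its $j$-jet is a non-zero section of $(\Sym^j\Omega^1_{\mathbb P}\otimes\cO(n))|_C$. On the normalization of $C$, embed the pullback of $\Omega^1_{\mathbb P}$ in a sum of copies of a line bundle $A$ of positive degree. Then $j\deg A+n\,\cO(1)\cdot C\geq0$, as required.

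Take an arc in $\mathbb P$ centred at a point of $C$ and meeting the preimage of $X^\circ$. Let $\gamma$ be its image in $X$, and let $N\subset V_\gamma$ be the lattice obtained by pulling back $\cN$. The tautological quotient gives a surjective linear form $\xi:N\to\cO_{\Gamma,o}$.

Each section of $\cE^{\otimes n}$ gives a section of $\cO(n)$. Hence $\xi^{\otimes n}$ takes values of order at least $\delta n$ on $\Lambda_n$. But $N^{\otimes n}\subset\Lambda_n^+$, so $t^{g_n(\gamma)}N^{\otimes n}\subset\Lambda_n$. Therefore $g_n(\gamma)\geq\delta n$, contrary to the hypothesis.
\end{proof}

By construction $F(G(\cE))=\cE$. So a parabolic sheaf with sublinear gaps comes from $\Vnf(\fY/X)$. A sheaf coming from $\Vnf(\fY/X)$ is a parabolic bundle by Proposition \ref{bounded}, and a parabolic bundle has sublinear gaps by \eqref{gapc}. The three conditions are thus equivalent. Since $F$ is a fully faithful tensor functor on $\Vnf(\fY/X)$, Theorem \ref{main} is proved. \qed

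\begin{proof}[Proof of Corollary \ref{CM}]
We may assume that $X$ is affine, of dimension at least two. Let $\gamma$ be an arc meeting $U_\cE-D$. If it is constant, its gaps vanish. Otherwise let $S$ be the surface of Lemma \ref{slice}, which is locally cut out by a regular sequence.

The restriction of $(\cE^{\otimes n})_0$ to $S$ is Cohen--Macaulay, hence reflexive. It agrees with $(\cE_S^{\otimes n})_0$ off a finite set, hence everywhere. So all sections of $\cE_S^{\otimes n}$ lift to $X$, and likewise for the dual. The gaps of $\cE$ and of $\cE_S$ along $\gamma$ are therefore equal.

By Theorem \ref{surf} and Proposition \ref{bounded}, $\cE_S$ satisfies Definition \ref{defpar} with a function $c$ that does not vanish at a general point of the arc. By \eqref{gapc} the gaps are bounded, and Theorem \ref{main} applies.
\end{proof}

\section{Chern classes}\label{chern}

\subsection{Definition}

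For a parabolic bundle $\cE$, we define $c_i(\cE)=c_i(G(\cE))$ in the rational Chow ring of $\fY_m$, which is that of $Y$. By Theorem \ref{main} the Chern character is multiplicative. On a projective surface this attaches rational numbers $c_1(\cE)^2$ and $c_2(\cE)$ to every parabolic sheaf. The first is Mumford's self-intersection number. The next theorem shows that the second is also independent of $Y$.

\begin{thm}\label{RR}
Let $X$ be a normal projective surface and $\cE$ a parabolic sheaf of rank $\rho$ on $(X,D)$. Then
$$\chi\big(X,(\Sym^n\cE)_0\big)=\big(c_1(\cE)^2-c_2(\cE)\big)\frac{n^{\rho+1}}{(\rho+1)!}+O(n^\rho).$$
In particular, for every reflexive sheaf $\cG$ of rank $\rho$ on $X$, the sequence $\chi(X,(\Sym^n\cG)^{\vee\vee})/n^{\rho+1}$ has a rational limit.
\end{thm}

\subsection{Proof}

Put $\cN=G(\cE)$. By Lemma \ref{extend},
$$\chi\big(X,(\Sym^n\cE)_0\big)=\chi(\fY_m,\Sym^n\cN)+\length R^1\pi_*\Sym^n\cN.$$

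To\"en's Riemann--Roch theorem \cite{To} writes the first term as a sum of integrals over the components of the inertia stack. By \eqref{sym}, the identity component contributes the stated main term, up to $O(n^\rho)$. The other components have dimension at most one. They involve only the ranks and degrees of the eigenbundles of $\Sym^n\cN$, so they contribute $O(n^\rho)$.

The sheaf in the second term is a direct summand of the first direct image of $M_n=\Sym^nq^*\cN$ from a Kawamata cover $Z$. Choose an effective divisor $\Theta$ on $Z$, contracted in $X$, with $-\Theta$ relatively ample. Apply (\ref{fujita}) on $\mathbb P(q^*\cN)$, over a finite affine cover of $X$. We get an integer $a$ such that $M_n(-a\Theta)$ has no higher direct images for $n\geq a$. The length is then at most $h^1(a\Theta,M_n)$.

The sheaf $\cO_{a\Theta}$ has a finite filtration whose quotients are line bundles on contracted integral curves. On the normalizations of these curves $M_n$ is semistable of degree zero. Hence $h^1(a\Theta,M_n)=O(\rk M_n)=O(n^{\rho-1})$. \qed

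\section{Finite parabolic bundles}\label{finite}

An object $\cE$ is \emph{finite} if $P(\cE)\simeq Q(\cE)$ for two different polynomials $P,Q$ with coefficients in $\mathbb N$. The relation between finite parabolic bundles and fundamental groups was the motivation for \cite{Bo07}. It holds for an arbitrary divisor, although the local monodromy need no longer be abelian.

\begin{cor}
If $X$ is proper, the finite objects of $\Par(X,D)$ form a tensor category equivalent to that of the finite-dimensional $k$-representations of $\pi_1^{\text{\'et}}(X_{\mathrm{reg}}-D)$ with open kernel.
\end{cor}

\begin{proof}
Choose $f$ such that $Y-B=X_{\mathrm{reg}}-D$. A finite bundle on a smooth projective curve is semistable of degree zero \cite{No}. So every finite object of $\Vect(\fY)$ is numerically flat over $X$. By Theorem \ref{main}, the finite objects of $\Par(X,D)$ correspond to those of $\Vect(\fY)$, that is, to the finite parabolic bundles on $(Y,B)$. As $B$ has simple normal crossings, the main theorem of \cite{Bo09} identifies these with the representations of $\pi_1^{\text{\'et}}(Y-B)$ with open kernel.
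\end{proof}

\appendix

\section{Standard results}\label{app}

\subsection{Fujita vanishing}\label{fujita}

Let $P$ be projective over an affine noetherian scheme, $A$ an ample line bundle and $\cG$ a coherent sheaf. There is $a_0$ such that $H^i(P,\cG\otimes A^a\otimes L)=0$ for all $i>0$, all $a\geq a_0$ and all relatively nef line bundles $L$ \cite[Theorem 1.5]{Ke}.

\subsection{Negativity}\label{neg}

Let $Z\to X'$ be a projective birational morphism of normal quasi-projective varieties, and $\Theta\neq0$ an effective exceptional Cartier divisor. Some component of $\Theta$ is covered by contracted curves $C$ with $\Theta\cdot C<0$. See \cite[Lemma 3.6.2]{BCHM} and its proof.

\subsection{The building}\label{building}

The valuations on a vector space of dimension $\rho$ over a complete discretely valued field form the extended Bruhat--Tits building of $\GL_\rho$ \cite{BT}. It is a complete CAT(0) space. Any two points lie in an apartment, which is the Euclidean space of valuations having a given orthogonal basis. For a finite tamely ramified Galois extension, the fixed points in the building over the extension are exactly the points of the building over the base field (Rousseau's theorem, see \cite{Pr}).

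In a complete CAT(0) space, a finite group of isometries preserving a non-empty closed convex set fixes a point of it \cite[II.2]{BH}. A decreasing sequence of non-empty bounded closed convex sets has a common point, since the projections of a base point onto them form a Cauchy sequence.

\subsection{Integral points on orbits}\label{git}

Let $W$ be a representation of $\GL_\rho$ over $k$, and $O\supset k$ a complete discrete valuation ring with fraction field $\hat K$. Let $s\in W(\hat K)$ be a point at which all invariant polynomials take values in $O$. Then there are a finite extension $K'$ of $\hat K$ and $g\in\GL_\rho(K')$ such that $gs$ is integral.

This is the semistable reduction lemma of geometric invariant theory, and we recall the argument. Let $\Spec A$ be the closure in $W_O$ of the orbit of $s$. By linear reductivity, the invariant subring of $A$ is $O$, and it is a direct summand of $A$. So the integral flat $O$-scheme $\Spec A$ has a non-empty special fibre. It therefore has a point with values in a finite extension of $O$ whose generic point lies in the dense open orbit.

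\end{document}
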